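\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\sprod}[1]{\left\langle #1 \right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
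\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Phase Retrieval from Orbits of Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gabor system is the orbit of one vector under an irreducible projective
representation. For a suitable generator, its intensity measurements determine
every signal up to a global phase, and even every Hilbert--Schmidt operator. We
prove that such generators exist for every irreducible projective unitary
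representation of every connected locally compact group. They form a dense
$G_\delta$ set, and in the square integrable case some of them generate tight
frames. For finite groups, where the existence of such a generator is a
conjecture, we show that two generators always suffice, and that one suffices for
all monomial representations.
\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval, a signal has to be identified from linear measurements of
which only the moduli are recorded. In time-frequency analysis, wavelet analysis
and quantum tomography, the measurement vectors are obtained by letting a group
act on a single vector. To be specific, let $\pi$ be a unitary, possibly
projective, representation of a group $G$ on a complex Hilbert space $\cH$, and
let $\bT$ be the unit circle. A \emph{generator} $v\in\cH$ defines the map
\[
 \cM_v:\cH/\bT\to\R_+^G,\qquad
 \cM_v(x)=\big(\abs{\sprod{x,\pi(g)v}}^2\big)_{g\in G},
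\]
and $v$ is said to \emph{allow phase retrieval} when $\cM_v$ is injective. If $\pi$
is irreducible, the linear measurements determine $x$ for every $v\ne0$. For the
intensity measurements, three questions arise.
\begin{itemize}
\item Existence: Does an irreducible representation always have a generator which
allows phase retrieval?
\item Operator recovery: Can one choose $v$ such that the rank one operators
belonging to the vectors $\pi(g)v$ span a dense subspace of the Hilbert--Schmidt
operators? This is the maximal span property of \cite{BBCE}. We call such a
generator \emph{spanning}.
\item Abundance: How large is the set of these generators, and does it contain
generators of frames?
\end{itemize}

Our starting point is the work of Bojarovska and Flinth \cite{BF} on
time-frequency shifts in $\C^N$. They expand the lifted signal $xx^*$ in the basis
of shift operators. The measurement process then becomes multiplication with the
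ambiguity function of $v$, followed by a Fourier transform, so that $v$ is spanning
whenever this function has no zeros. Li, Juste, Brennan, Cheng and Han
\cite{LJBCH} extended this to irreducible projective representations of finite
abelian groups, and conjectured that spanning generators exist for all finite
groups. Known cases include the affine groups of prime fields \cite{BFO} and
representations for which $\pi\otimes\bar\pi$ is multiplicity free \cite{Cheng}.

For Lie groups, progress has been made one class at a time. Spanning generators
are classical for the Heisenberg group (see \cite{KLSW}) and for compact connected
groups (see \cite{Simon}). Mallat and Waldspurger \cite{MW} obtained phase
retrieval for the $ax+b$ group with Cauchy wavelets. F\"uhr and Oussa \cite{FO}
proved that all irreducible representations of simply connected nilpotent Lie
groups allow phase retrieval. Very recently, F\"uhr \cite{Fuhr} used the spanning
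property to treat wavelet transforms in arbitrary dimension. To our knowledge, the
existence question has remained open for solvable groups and for noncompact
semisimple groups in general.

We answer all three questions for all connected locally compact groups. Every
irreducible representation has a dense $G_\delta$ set of spanning generators, and
if it is square integrable, some of them generate tight frames
(Theorem \ref{th:main}). No classification of representations is used, and the
group need not be of type I. The proof rests on a dichotomy. In one case, a
one-parameter subgroup without eigenvectors can be conjugated approximately
towards the identity, and this lets us insert an arbitrary vector into the
generator and isolate it again in the lifted space. In the other case, the
measurements are Gabor measurements of vector-valued signals, and the argument of
\cite{BF} applies with a matrix-valued ambiguity function.

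The theorem fails for infinite discrete groups. For finite groups we do not settle
the conjecture of \cite{LJBCH}, but we come within one generator of it: the orbits
of two generic vectors always have maximal span (Theorem \ref{th:two}). We also
prove the conjecture itself for all monomial representations, and hence for all
finite nilpotent and supersolvable groups (Theorem \ref{th:one}).

Section \ref{sec:arbitrary} contains a sufficient condition which is valid for
arbitrary representations, along with examples. Connected groups are the subject
of Section \ref{sec:connected}, and finite-dimensional representations that of
Section \ref{sec:finite}.

\section{A spanning condition for arbitrary representations}\label{sec:arbitrary}

\subsection{Notation and the lifted operator}
All Hilbert spaces are complex, separable and nonzero, and scalar products are
linear in the second argument. We write $\cS$ for the Hilbert--Schmidt operators
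on $\cH$, $xy^*$ for the operator $z\mapsto\sprod{y,z}x$, and $P_x=xx^*$. Thus
\begin{equation}\label{eq:gram}
 \sprod{P_x,P_y}_{HS}=\abs{\sprod{x,y}}^2 .
\end{equation}

By a \emph{representation} of a topological group $G$ we mean a map $\pi$ into the
unitary operators on $\cH$ with $\pi(gh)\in\bT\,\pi(g)\pi(h)$, for which
\[
 \rho(g)T=\pi(g)T\pi(g)^*
\]
is a strongly continuous unitary representation on $\cS$. This includes all
strongly continuous unitary representations in the ordinary sense. The kernel of
$\rho$ consists of the $g$ for which $\pi(g)$ is a scalar. If $g_n\to g$, then
$\abs{\sprod{\pi(g_n)x,\pi(g)x}}\to\norm{x}^2$ by \eqref{eq:gram}, and hence
\begin{equation}\label{eq:cont}
 \norm{\pi(g_n)x-\gamma_n\pi(g)x}\to0\quad\text{for suitable }\gamma_n\in\bT .
\end{equation}

The lifted measurement operator of a generator $v$ is
\[
 \cA_v:\cS\to\C^G,\qquad T\mapsto\big(\sprod{\pi(g)v,T\pi(g)v}\big)_{g\in G}.
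\]
Its kernel is the orthogonal complement of
$L(v)=\overline{\Span}\{\rho(g)P_v: g\in G\}$.

\begin{definition}
The generator $v$ is \emph{spanning} if $L(v)=\cS$, that is, if $\cA_v$ is
injective.
\end{definition}

Since $\cM_v(x)=\cA_v(P_x)$, and $P_x$ determines $x$ up to a global phase, a
spanning generator allows phase retrieval. For $w\in\cH$ and $\delta>0$ we put
\[
 O(w,\delta)=\{v\in\cH:\dist(P_w,L(v))<\delta\}.
\]

\begin{lemma}\label{lem:gdelta}
The sets $O(w,\delta)$ are open. If $(w_j)$ is a dense sequence in $\cH$, the set
of spanning generators equals $\bigcap_{j,k\geq1}O(w_j,1/k)$.
\end{lemma}

\begin{proof}
We have $v\in O(w,\delta)$ if and only if
$\Vert P_w-\sum_i a_i\rho(g_i)P_v\Vert_{HS}<\delta$ for some finite sum, and each
such inequality is an open condition on $v$. By polarization, the operators
$P_{w_j}$ span a dense subspace of $\cS$. This gives the second claim.
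\end{proof}

\subsection{Injectivity from shrinkable subgroups}
Our condition involves subgroups of the following kind, familiar from Mautner's
lemma in ergodic theory.

\begin{definition}
A subgroup $N\subseteq G$ is \emph{shrinkable} along a sequence $(g_n)$ in $G$ if
for every $h\in N$ there are $h_n\in G$ with
\[
 h_n\to e\qquad\text{and}\qquad g_n^{-1}h_ng_n\to h .
\]
\end{definition}

In the next theorem $\pi$ may be reducible. The main case is $\cB=\cH$; other
spaces $\cB$ will serve to produce frames. The perturbation in the proof is
modelled on the hypercyclicity criterion of linear dynamics \cite{BM}.

\begin{theorem}\label{th:criterion}
Let $N$ be shrinkable along $(g_n)$, and assume that $\pi(N)$ has no nonzero
finite-dimensional invariant subspace. Let $\cB$ be a Banach space, continuously
and densely embedded in $\cH$, on which the operators $\pi(g_n)^{-1}$ act with
uniformly bounded norms. Then the spanning generators in $\cB$ form a dense
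$G_\delta$ subset of $\cB$.
\end{theorem}

\begin{proof}
The sequence $(w_j)$ in Lemma \ref{lem:gdelta} can be chosen in $\cB$. By Baire's
theorem, it is therefore enough to show that $O(w,\delta)\cap\cB$ is dense in
$\cB$ for all $w\in\cB$ and $\delta>0$. Fix $v\in\cB$ and $t>0$, and set
\[
 v_n=v+t\,\pi(g_n)^{-1}w .
\]
Then $\norm{v_n-v}_\cB\le Ct\norm{w}_\cB$ with $C$ independent of $n$ and $t$. As
$t$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
 \dist(P_w,L(v_n))\to0\qquad(n\to\infty).
\end{equation}

The closed convex hull of $\rho(N)P_v$ has a unique element of minimal norm. This
element is a self-adjoint compact operator commuting with $\pi(N)$. Its
eigenspaces for nonzero eigenvalues are finite-dimensional and invariant, so it is
zero. Given $\varepsilon>0$, we can thus find $h^1,\dots,h^k\in N$ and weights
$c_i\ge0$ with sum $1$ such that the vectors $x_i=\pi(h^i)v$ satisfy
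\begin{equation}\label{eq:small}
 \Big\Vert\sum_i c_iP_{x_i}\Big\Vert_{HS}
 =\Big(\sum_{i,j}c_ic_j\abs{\sprod{x_i,x_j}}^2\Big)^{1/2}<\varepsilon .
\end{equation}

Choose $h_n^i\to e$ with $k_n^i=g_n^{-1}h_n^ig_n\to h^i$. The operator
$\pi(h_n^ig_n)$ is a unimodular multiple both of $\pi(g_n)\pi(k_n^i)$ and of
$\pi(h_n^i)\pi(g_n)$. We use the first form on $v$ and the second on
$\pi(g_n)^{-1}w$. Together with \eqref{eq:cont}, this gives
\[
 \pi(h_n^ig_n)v_n=\beta_n^i\big(\gamma_n^i\,\pi(g_n)x_i+tw\big)+o(1)
\]
in norm, for certain $\beta_n^i,\gamma_n^i\in\bT$. The operator
$T_n=t^{-2}\sum_ic_i\,\rho(h_n^ig_n)P_{v_n}$ belongs to $L(v_n)$. With
$y_n=\pi(g_n)\sum_ic_i\gamma_n^ix_i$, we obtain
\[
 T_n-P_w=t^{-2}\rho(g_n)\sum_ic_iP_{x_i}+t^{-1}(y_nw^*+wy_n^*)+o(1)
\]
in $\cS$. By the Cauchy--Schwarz inequality and \eqref{eq:small},
\[
 \norm{y_n}^2\le\sum_{i,j}c_ic_j\abs{\sprod{x_i,x_j}}<\varepsilon .
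\]
Consequently,
\[
 \limsup_{n\to\infty}\ \dist(P_w,L(v_n))\le
 t^{-2}\varepsilon+2t^{-1}\sqrt{\varepsilon}\norm{w}.
\]
The vectors $v_n$ do not depend on $\varepsilon$, so \eqref{eq:goal} follows.
\end{proof}

\subsection{Representations which have spanning generators}
The hypothesis of Theorem \ref{th:criterion} can often be read off from the group
law.

\begin{example}
\emph{Wavelet transforms.} Let $D$ be any infinite closed subgroup of
$GL_m(\R)$, and let $\R^m\rtimes D$ act on $L^2(\R^m)$ by translations and
normalized dilations. The translations along a line have no common eigenvector,
and hence no nonzero finite-dimensional invariant subspace. We claim that for some
line they form a shrinkable subgroup.

If $D$ is not discrete, choose $X$ in its Lie algebra and $b\in\R^m$ with
$Xb\ne0$. Conjugating the dilation $e^{tX/n}$ with the translation by $nb$ gives
the map $x\mapsto e^{tX/n}x+n(I-e^{tX/n})b$, which tends to the translation by
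$-tXb$. If $D$ is discrete, it is unbounded, so there are $a_n\in D$ and
$b_n\to0$ with $a_nb_n\to b\neq0$. Conjugation with $a_n$ turns the translation by
$tb_n$ into the translation by $ta_nb_n\to tb$.

Hence the spanning generators are a dense $G_\delta$ set in $L^2(\R^m)$, with no
assumption on the orbits of $D$.
\end{example}

\begin{example}
\emph{Regular representations.} In the $ax+b$ group, the translations are
shrinkable, and they have no common eigenvector in the left regular
representation. This representation therefore has spanning generators. In
contrast, the regular representation of a nontrivial finite group never allows
phase retrieval \cite{BFO}.
\end{example}

\subsection{A representation which has no spanning generator}
Irreducibility alone is not sufficient, even if several generators are permitted.

\begin{proposition}\label{prop:free}
Let $F$ be the free group on $a,b$, and let $C$ be the subgroup generated by $a$.
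The permutation representation of $F$ on $\ell^2(F/C)$ is irreducible, but
$L(v_1)+\dots+L(v_k)$ is not dense in $\cS$ for any $v_1,\dots,v_k$.
\end{proposition}

\begin{proof}
For $g\notin C$ we have $C\cap gCg^{-1}=\{e\}$. So $F$ acts freely on the ordered
pairs of distinct cosets. In particular, the only vectors fixed by $C$ are the
multiples of the cyclic vector $\delta_C$. Every operator commuting with the
representation is therefore a scalar, which proves irreducibility.

The pairs $(C,b^jC)$, $j\ge1$, lie in different orbits, as one sees from the
exponent sum of $b$. Hence $\cS=\ell^2(F/C\times F/C)$ contains $\ell^2(F)^{k+1}$
as an invariant subspace. This subspace has von Neumann dimension $k+1$, whereas
the projections of $P_{v_1},\dots,P_{v_k}$ onto it generate an invariant subspace
of von Neumann dimension at most $k$.
\end{proof}

\section{Injectivity for connected groups}\label{sec:connected}

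\subsection{Gabor measurements of vector-valued signals}
Abelian groups and compact groups have no nontrivial shrinkable subgroups, so we
treat their products separately. Let $\Pi_\lambda$, $\lambda\in\R^{2m}$, be the
time-frequency shifts on $L^2(\R^m)$. They satisfy
\begin{equation}\label{eq:comm}
 \Pi_\lambda\Pi_\mu=e^{2\pi i[\lambda,\mu]}\,\Pi_\mu\Pi_\lambda
\end{equation}
with a nondegenerate alternating form $[\cdot,\cdot]$. We allow $m=0$, in which
case $L^2(\R^m)=\C$. Let $K$ be a compact connected Lie group with an ordinary
irreducible unitary representation on a space $V$ of dimension $d$. Then
$\R^{2m}\times K$ acts on $\cH=L^2(\R^m)\otimes V$ by the operators
$\Pi_\lambda\otimes k$.

Let $\tr_1$ be the partial trace over $L^2(\R^m)$. The map
\[
 \cF T(\lambda)=\tr_1\big((\Pi_\lambda^*\otimes I)T\big)
\]
extends from the finite rank operators to a unitary operator
$\cF:\cS\to L^2(\R^{2m};\End V)$. This is the scalar statement
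\cite[Chapter 1]{Folland}, applied to each of the $d^2$ blocks of $T$. We call
$a_v=\cF P_v$ the \emph{ambiguity function} of $v$. A matrix $a\in\End V$ is
called \emph{cyclic} if the matrices $kak^{-1}$, $k\in K$, span $\End V$. For
$d=1$ this means $a\ne0$, and the following condition is the continuous version of
the one in \cite{BF}.

\begin{proposition}\label{prop:gabor}
If $a_v(\lambda)$ is cyclic for almost every $\lambda$, then $v$ is spanning. The
generators with this property are dense in $\cH$.
\end{proposition}

\begin{proof}
From \eqref{eq:comm} we get
$\cF(\rho(\mu,k)P_v)(\lambda)=e^{2\pi i[\mu,\lambda]}\,ka_v(\lambda)k^{-1}$. If $T$
lies in the kernel of $\cA_v$, then
\[
 \int_{\R^{2m}} e^{2\pi i[\mu,\lambda]}
 \sprod{\cF T(\lambda),ka_v(\lambda)k^{-1}}_{HS}d\lambda=0
 \qquad\text{for all }\mu,k .
\]
For fixed $k$, this is the Fourier transform of an integrable function, which must
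vanish almost everywhere. We let $k$ run through a countable dense subset of $K$
and conclude that $\cF T(\lambda)=0$ for almost every $\lambda$. Thus $T=0$.

For the density, we first recall why $uu^*$ is cyclic when $u\in V$ is a highest
weight vector (cf.\ \cite{Simon}). The span $L$ of its conjugates is stable under
commutators with the complexified Lie algebra of $K$. A positive root vector $X$
annihilates $u$, so $[X,uy^*]=-u(X^*y)^*$. The operators $X^*$ are the negative
root vectors, and they generate $V$ from $u$. Hence $uy^*\in L$ for all $y$. The
set $\{x: xy^*\in L\text{ for all }y\}$ is thus a nonzero invariant subspace of
$V$, and $L=\End V$.

Choose $k_1,\dots,k_{d^2}$ such that the $k_iuu^*k_i^{-1}$ form a basis of
$\End V$. Let $D(v,\lambda)$ be the determinant of the family
$(k_ia_v(\lambda)k_i^{-1})_i$ with respect to this basis. Let $\varphi$ be the
normalized Gaussian and $v_0=\varphi\otimes u$. Then $a_{v_0}(0)=uu^*$, so
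$D(v_0,0)=1$.

Now let $v$ be a $V$-valued polynomial times $\varphi$; these functions are dense
in $\cH$. For real $t$, the function $t\mapsto D(v+tv_0,0)$ is a polynomial of
degree $2d^2$ with leading coefficient $1$. It is nonzero for arbitrarily small
$t$. For such $t$, the function $\lambda\mapsto D(v+tv_0,\lambda)$ is real
analytic and not identically zero. So it is nonzero almost everywhere.
\end{proof}

\subsection{A dichotomy for connected groups}
We will show that every irreducible representation of a connected group falls under
Theorem \ref{th:criterion} or under Proposition \ref{prop:gabor}. This requires
two simple lemmas and a theorem of Moore.

\begin{lemma}\label{lem:scalar}
Let $\pi$ be an irreducible representation of a connected group $G$, and let $A$
be a normal subgroup. If the operators $\pi(h)$, $h\in A$, have a common
eigenvector, then $A\subseteq\ker\rho$.
\end{lemma}

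\begin{proof}
Let $u$ be a common eigenvector and $h\in A$. Since $g^{-1}hg\in A$, every
$\pi(g)u$ is an eigenvector of $\pi(h)$. By \eqref{eq:gram}, the vectors $\pi(g)u$
and $\pi(g')u$ are not orthogonal when $g'$ is close to $g$, so they have the same
eigenvalue. As $G$ is connected, the eigenvalue does not depend on $g$. The
vectors $\pi(g)u$ span a dense subspace, and hence $\pi(h)$ is a scalar.
\end{proof}

\begin{lemma}\label{lem:lie}
Every finite-dimensional real Lie algebra $\fg$ has one of the following
properties.
\begin{enumerate}
\item There are $X,Y,Z\in\fg$ with $[Z,X]=Y\ne0$ and $[Z,Y]=0$, such that $\ad Y$
and $\ad Z$ are nilpotent, and the ideal generated by $Y$ is either abelian or
simple and noncompact.
\item $\fg=\fz\oplus\fk$, where $\fz$ is the center and $\fk$ is compact
semisimple or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fn$ be the largest nilpotent ideal. Define the ideals $\fb_0=\fg$ and
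$\fb_{j+1}=[\fn,\fb_j]$. Since $\fb_1\subseteq\fn$, they are eventually zero.

Suppose that $\fb_1\ne0$, and let $\fb_j$ be the last nonzero term. It lies in the
center of $\fn$ and is therefore an abelian ideal. Choose $Z\in\fn$ and
$X\in\fb_{j-1}$ with $Y=[Z,X]\ne0$. Then $Y\in\fb_j$, and (1) holds.

Suppose that $\fb_1=0$. The radical $\fr$ satisfies $[\fr,\fr]\subseteq\fn$, and
$\fn$ is central. So $\fr$ is nilpotent, and $\fr=\fn$. By Levi's theorem, $\fg$
is the direct sum of its center and a semisimple ideal. If the latter is compact,
we are in case (2). Otherwise $\fg$ has a noncompact simple ideal, which contains
a copy of $\mathfrak{sl}_2(\R)$. There we find $H$ and $Y\ne0$ with $[H,Y]=2Y$ and
$\ad Y$ nilpotent. Now (1) holds with $Z=Y$ and $X=-H/2$.
\end{proof}

\begin{theorem}[Moore \cite{Moore}]\label{th:moore}
Let $G$ be a connected Lie group with Lie algebra $\fg$, and $Y\in\fg$. Let
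$\fh_Y$ be the smallest ideal such that $\Ad(\exp\R Y)$ acts on $\fg/\fh_Y$ as a
relatively compact group. In any strongly continuous unitary representation of
$G$, a vector fixed by $\exp\R Y$ is fixed by $\exp\fh_Y$.
\end{theorem}

If $\ad Y$ is nilpotent, then $\Ad(\exp tY)$ is a polynomial in $t$, and it can
only be bounded on $\fg/\fh_Y$ if $[Y,\fg]\subseteq\fh_Y$. So $\R Y+\fh_Y$ is an
ideal. In this case, a vector fixed by $\exp\R Y$ is fixed by the connected normal
subgroup whose Lie algebra is the ideal generated by $Y$.

\subsection{Generators for all irreducible representations}
An irreducible representation is called \emph{square integrable} if
$\abs{\sprod{v,\pi(\cdot)v}}^2$ is integrable for some $v\ne0$ with respect to the
left Haar measure of $G/\ker\rho$. We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\pi$ be an irreducible representation of a connected locally compact group
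$G$. Then the spanning generators form a dense $G_\delta$ subset of $\cH$. In
particular, $\pi$ has generators which allow phase retrieval.

If $\pi$ is square integrable, there are a spanning generator $v$ and a constant
$0<c<\infty$ such that
\begin{equation}\label{eq:tight}
 \int_{G/\ker\rho}\abs{\sprod{x,\pi(g)v}}^2dg=c\norm{x}^2
 \qquad\text{for all }x\in\cH .
\end{equation}
\end{theorem}

\begin{proof}
We first reduce to Lie groups. Fix a unit vector $u$. By the Gleason--Yamabe
theorem \cite{MZ}, every neighborhood of $e$ contains a compact normal subgroup
$A$ such that $G/A$ is a Lie group. Choose $A$ with
$\norm{\rho(h)P_u-P_u}_{HS}\le1/3$ for all $h\in A$. The average $T$ of
$\rho(h)P_u$ over $A$ commutes with $\pi(A)$ and has distance at most $1/3$ from
$P_u$. Its largest eigenvalue is therefore simple, and the corresponding
eigenvector is a common eigenvector of $\pi(A)$. By Lemma \ref{lem:scalar},
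$A\subseteq\ker\rho$. So $G/\ker\rho$ is a connected Lie group. Passing to this
quotient changes the operators $\pi(g)$ only by scalars. We may thus assume that
$G$ is a connected Lie group and that $\rho$ is faithful, and we apply
Lemma \ref{lem:lie} to its Lie algebra.

\emph{Case (1).} Let $N=\exp\R Y$ and $g_n=\exp(-nZ)$. Since
$\Ad(\exp nZ)X=X+nY$, we have
\[
 g_n^{-1}\exp(tX/n)\,g_n=\exp(tX/n+tY)\to\exp(tY)\qquad(t\in\R).
\]
Hence $N$ is shrinkable along $(g_n)$.

Suppose that $\pi(N)$ has a finite-dimensional invariant subspace $E\ne0$. The
orthogonal projection onto $E$ is an element of $\cS$ fixed by $\rho(N)$. Let
$\fa$ be the ideal generated by $Y$, and $A$ the corresponding connected normal
subgroup. By Theorem \ref{th:moore}, the projection is fixed by $\rho(A)$. So $E$
is invariant under $\pi(A)$, and we obtain a continuous homomorphism from $A$ to
the projective unitary group of $E$. Consider its derivative
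$\fa\to\mathfrak{su}(E)$. If $\fa$ is simple and noncompact, the derivative is
zero. If $\fa$ is abelian, its image consists of commuting skew-Hermitian
matrices. In both cases $\pi(A)$ has a common eigenvector. By
Lemma \ref{lem:scalar}, this contradicts the faithfulness of $\rho$.

Theorem \ref{th:criterion} with $\cB=\cH$ now gives the first assertion.

\emph{Case (2).} Here $G=RK_0$, where $R=\exp\fz$ is central and $K_0$ is the
connected subgroup with Lie algebra $\fk$. The universal cover $K$ of $K_0$ is
compact. By Bargmann's theorem \cite{Bargmann}, the restriction of $\pi$ to $K_0$
comes, up to scalar factors, from an ordinary unitary representation of $K$.

For $r\in R$ and $k\in K_0$, the commutator $\pi(r)\pi(k)\pi(r)^{-1}\pi(k)^{-1}$
is a scalar which is multiplicative in $k$. It equals $1$, because $K_0$ is its
own commutator subgroup. So the $K$-isotypic components of $\cH$ are invariant
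under $\pi(G)$, and there is only one of them. We can thus write
$\cH=\cH_0\otimes V$, where $K$ acts irreducibly on $V$ and
$\pi(\exp z)=\tau(z)\otimes I$ for $z\in\fz$. Here $\tau$ is an irreducible
projective representation of the vector group $\fz$. By the Stone--von Neumann
theorem (see \cite{Bargmann,Folland}), we can identify $\cH_0$ with some
$L^2(\R^m)$ in such a way that $\tau(z)\in\bT\,\Pi_{\ell(z)}$ for a linear
surjection $\ell:\fz\to\R^{2m}$. The first assertion follows from
Proposition \ref{prop:gabor} and Lemma \ref{lem:gdelta}.

\emph{Tight frames.} Let $\pi$ be square integrable. We use the theorem of Duflo
and Moore \cite{DM}, applied to the central extension of $G$ by $\bT$ which
belongs to $\pi$. It provides an injective self-adjoint operator $C$ such that
\eqref{eq:tight} holds with $c=\norm{Cv}^2$ for all $v$ in the domain of $C$. For
all other $v$, the integral is infinite when $x\ne0$. If $G$ is unimodular, the
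domain is $\cH$. This settles case (2).

In case (1), let $\cB$ be the domain of $C$ with the graph norm. As $\ad Z$ is
nilpotent, the modular function equals $1$ at $g_n$. The integral in
\eqref{eq:tight} is therefore unchanged if $v$ is replaced by $\pi(g_n)^{-1}v$. So
the operators $\pi(g_n)^{-1}$ are isometries of $\cB$, and
Theorem \ref{th:criterion} yields a spanning generator in $\cB$.
\end{proof}

\begin{remark}
Since density operators are Hilbert--Schmidt, a spanning generator also
distinguishes mixed states. Thus every square integrable irreducible
representation of a connected group has an informationally complete covariant
measurement with rank one density. The theorem is about injectivity only. It makes
no claim on stability, or on the smoothness and decay of the generators.
\end{remark}

\section{Injectivity for finite-dimensional representations}\label{sec:finite}

\subsection{Block diagonalization of the lifted operator}
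Let $\pi$ now be an irreducible representation of an arbitrary group on a space
$V$ of finite dimension $d$. The spaces $L(v)$ do not change if we replace the
group by the closure of $\bT\pi(G)$. So we assume that $G$ is a compact group of
unitary operators. With $W=V^*$, we identify $\cS$ with $V\otimes W$ and $P_v$
with $v\otimes v^*$.

Let $S$ be an irreducible constituent of $V\otimes W$, and let $M_S$ be the space
of $G$-equivariant bilinear maps $t:V\times W\to S$. We write $s=\dim S$ and
$m=\dim M_S$, so that $m$ is the multiplicity of $S$. Since
$M_S\cong\Hom_G(V,V\otimes S)$, we have $m\le s$. Together with $ms\le d^2$, this
gives $m\le d$. Hence
\begin{equation}\label{eq:mult}
 m\le\min(d,s)\le2\kappa,\qquad\text{where }\kappa=\frac{ds}{d+s}.
\end{equation}
For the Gabor systems of \cite{BF} we have $s=m=1$, and the numbers $t(v,v^*)$ are
the values of the ambiguity function. In general, they are replaced by the linear
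maps $t\mapsto t(v,v^*)$. Below, \emph{generic} means outside a proper real
algebraic subset.

\begin{lemma}\label{lem:generic}
Let $k\geq1$. Assume that for each $S$ there are pairs
$(v_1,w_1),\dots,(v_k,w_k)$ in $V\times W$ for which the map
$t\mapsto(t(v_i,w_i))_{i\le k}$ is injective on $M_S$. Then
$L(v_1)+\dots+L(v_k)=\cS$ for generic $(v_1,\dots,v_k)$.
\end{lemma}

\begin{proof}
For each $S$, some $m\times m$ minor of the map is a nonzero polynomial in the
$v_i$ and $w_i$. Substituting $w_i=v_i^*$ gives a nonzero polynomial in the
coordinates of the $v_i$ and their conjugates. There are finitely many $S$, so for
generic $(v_i)$ no nonzero element of any $M_S$ vanishes at all $(v_i,v_i^*)$. But
a proper invariant subspace of $V\otimes W$ is annihilated by a nonzero element of
some $M_S$.
\end{proof}

\subsection{Two generators for all groups}
We need a form of the uncertainty principle, which says that an equivariant map
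cannot have a large block of zeros. Inequalities of this type are known from the
slice rank of semistable tensors \cite{BCC}.

\begin{lemma}\label{lem:uncertainty}
Let $0\ne t\in M_S$, and let $V_0\subseteq V$, $W_0\subseteq W$,
$S_0\subseteq S$ be subspaces with $t(V_0,W_0)\subseteq S_0$. Then
\[
 \frac{\codim V_0+\codim W_0}{d}+\frac{\dim S_0}{s}\ge1 .
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases $(e_i)$, $(f_j)$, $(u_k)$ of $V,W,S$ which contain bases
of the three subspaces. Scale $t$ such that
$p_{ijk}=\abs{\sprod{u_k,t(e_i,f_j)}}^2$ is a probability distribution. The
Hermitian form $v\mapsto\sum_{j,k}\abs{\sprod{u_k,t(v,f_j)}}^2$ does not depend on
the bases and is $G$-invariant. By Schur's lemma it is a multiple of $\norm{v}^2$.
So the index $i$ is uniformly distributed, and the same argument applies to $j$
and $k$. If $p_{ijk}\ne0$, then $e_i\notin V_0$, or $f_j\notin W_0$, or
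$u_k\in S_0$. The probabilities of these three events must add up to at least $1$.
\end{proof}

The tangent space argument in the next proof is the one by which slice rank is
bounded in terms of geometric rank, see \cite{CM}.

\begin{proposition}\label{prop:rank}
Let $M'\subseteq M_S$ be a subspace with $\dim M'<\kappa+1$. Then
$t\mapsto t(v,w)$ is injective on $M'$ for some $(v,w)\in V\times W$.
\end{proposition}

\begin{proof}
Assume the contrary, and let $r=\dim M'-1$. The algebraic set
\[
 \{([t],v,w)\in\mathbb{P}(M')\times V\times W: t(v,w)=0\}
\]
projects onto $V\times W$, so its dimension is at least $2d$. As $\mathbb{P}(M')$
has dimension $r$, there is a $t\ne0$ whose zero set in $V\times W$ has an
irreducible component $Z$ of codimension at most $r$. Let $(v,w)$ be a smooth
point of $Z$, with tangent space $T$. The derivative of $t$ at $(v,w)$ vanishes on
$T$. Hence its range $S_0=t(V,w)+t(v,W)$ has dimension at most $r$.

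For $(v',w')\in T$ there is a holomorphic curve
\[
 z\mapsto(v+zv'+z^2v''+\dots,\ w+zw'+z^2w''+\dots)
\]
in $Z$. We insert it into $t$ and take the coefficient of $z^2$, which gives
\[
 t(v',w')=-t(v'',w)-t(v,w'')\in S_0 .
\]
Let $V_0=\{x:(x,0)\in T\}$, and let $W_0$ be the projection of $T$ to $W$. Then
$\dim V_0+\dim W_0=\dim T\geq 2d-r$. For $x\in V_0$ and $(v',w')\in T$ we have
\[
 t(x,w')=t(x+v',w')-t(v',w')\in S_0 .
\]
Lemma \ref{lem:uncertainty} yields $r/d+r/s\ge1$, that is, $r\ge\kappa$. This
contradicts the assumption on $M'$.
\end{proof}

\begin{theorem}\label{th:two}
For every finite-dimensional irreducible representation, we have
$L(v_1)+L(v_2)=\cS$ for generic $(v_1,v_2)$.
\end{theorem}

\begin{proof}
Fix $S$. By \eqref{eq:mult}, $\lceil m/2\rceil<\kappa+1$. We apply
Proposition \ref{prop:rank} to a subspace of this dimension, and obtain
$(v_1,w_1)$ such that $t\mapsto t(v_1,w_1)$ has rank at least $m/2$ on $M_S$. Its
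kernel has dimension at most $m/2\leq\kappa$. A second application gives
$(v_2,w_2)$ such that $t\mapsto t(v_2,w_2)$ is injective on this kernel. The claim
follows from Lemma \ref{lem:generic}.
\end{proof}

\subsection{Representations for which one generator suffices}
A representation is \emph{monomial} if it permutes the lines spanned by the
vectors of some orthonormal basis.

\begin{theorem}\label{th:one}
Let $\pi$ be irreducible and of finite dimension $d$. A generic generator is
spanning if one of the following conditions holds.
\begin{enumerate}
\item $\pi$ is monomial.
\item Every constituent $S$ of $V\otimes W$ satisfies $(m-1)(d+s)<ds$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) says that $m<\kappa+1$. In this case the claim follows from
Proposition \ref{prop:rank} and Lemma \ref{lem:generic}.

Assume (1). Let $v$ be one of the basis vectors, and let $B$ be the stabilizer of
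the line $\C v$. Its index in $G$ is at most $d$. By Frobenius reciprocity, an
irreducible representation $\tau$ of $B$ occurs in $W$ with multiplicity
\[
 \dim\Hom_G(\Ind_B^G\tau,W)\le\frac{[G:B]\dim\tau}{d}\le\dim\tau .
\]
A representation with such multiplicities is cyclic, so there is a $w\in W$ whose
$B$-orbit spans $W$. Since $B$ acts on $v$ by scalars, the $B$-orbit of
$v\otimes w$ spans $v\otimes W$. As $V$ is irreducible, the $G$-orbit of
$v\otimes w$ spans $V\otimes W$. Hence no nonzero element of any $M_S$ vanishes at
$(v,w)$, and Lemma \ref{lem:generic} applies.
\end{proof}

\begin{example}
A projective representation of a finite supersolvable group lifts to an ordinary
representation of a finite central extension, which is again supersolvable. The
irreducible representations of such groups are monomial \cite[\S8.5]{Serre}. So
the conjecture of \cite{LJBCH} holds for all finite supersolvable groups, and in
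particular for all finite nilpotent groups.

Condition (2) holds whenever all multiplicities are at most $2$. Indeed, $m=2$
forces $s\ge2$ and $d^2\ge ms+1\geq5$, so that $d+s<ds$.
\end{example}

\begin{remark}
We do not know whether one generator suffices for every finite group. By
Theorem \ref{th:one}, a counterexample would have to be nonmonomial, and some
multiplicity would have to exceed half of the upper bound $\min(d,s)$.
\end{remark}

\end{document}
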